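\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wa}{W^{(\alpha)}}
\newcommand{\Da}{D^{(\alpha)}}

\begin{document}

\title[The Seneta--Heyde scaling by domination]
{The Seneta--Heyde scaling for the branching random walk:
a proof by domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of A\"id\'ekon and Shi that, for a
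branching random walk in the boundary case, $n^{1/2}W_n$ converges in
probability to a constant multiple of the limit of the derivative
martingale. Outside a set of particles of small total weight, $n^{1/2}W_n$
is dominated term by term by a multiple of the truncated derivative
martingale. An elementary inequality turns the almost sure convergence of
the latter into concentration of the former. The proof uses no spinal
decomposition, no second moment method and no $L\log L$ estimate.
\end{abstract}

\subjclass[2020]{60J80, 60F05}
\keywords{Branching random walk, Seneta--Heyde norming, additive
martingale, derivative martingale}

\maketitle

\section{Introduction}

Let $\Theta$ be a point process on the real line, with finitely or
countably many points. Starting from one particle at the origin, replace at
each step every particle by a family of children, whose displacements from
their parent form an independent copy of $\Theta$. The result is a branching
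random walk. We write $V(x)$ for the position of a particle $x$ and $|x|$ for
its generation. The mean number of children is assumed to exceed $1$, and
$\P^*$ stands for $\P$ conditioned on survival.

We work in the boundary case \cite{BK05}, with finite variance:
\begin{gather}
\E\Bigl[\sum_{|x|=1}\ee^{-V(x)}\Bigr]=1,\qquad
\E\Bigl[\sum_{|x|=1}V(x)\ee^{-V(x)}\Bigr]=0,\label{boundary}\\
\sigma^2:=\E\Bigl[\sum_{|x|=1}V(x)^2\ee^{-V(x)}\Bigr]<\infty.
\label{variance}
\end{gather}
Here $\sigma^2>0$, for otherwise all children would sit at the origin and
their mean number would be $1$. The \emph{additive martingale} and the
\emph{derivative martingale} are
\[
W_n:=\sum_{|x|=n}\ee^{-V(x)},\qquad D_n:=\sum_{|x|=n}V(x)\ee^{-V(x)}.
\]
The first tends to $0$ almost surely (Biggins \cite{B77}, Lyons \cite{L97}).
Whether the second has a nonzero limit depends on the condition
\begin{equation}\label{llogl}
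\E[X\log_+^2X]<\infty,\qquad \E[\widetilde X\log_+\widetilde X]<\infty,
\end{equation}
where $X:=W_1$, $\widetilde X:=\sum_{|x|=1}V(x)^+\ee^{-V(x)}$ and
$\log_+t:=\max\{0,\log t\}$.

\begin{thma}[Biggins and Kyprianou \cite{BK04}, A\"id\'ekon \cite{A13}]
\label{thA}
Under \eqref{boundary} and \eqref{variance}, $D_n$ converges almost surely
to a limit $D_\infty\in[0,\infty)$. If \eqref{llogl} also holds, then
$D_\infty>0$, $\P^*$-a.s.
\end{thma}

Finding the rate at which $W_n$ vanishes is the Seneta--Heyde problem. Hu
and Shi \cite{HS09} showed, under stronger moment conditions, that the rate
is of order $n^{-1/2}$. A\"id\'ekon and Shi \cite[Theorem~1.1]{AS14} then
obtained the exact result under \eqref{boundary}--\eqref{llogl}. We give a new
proof of their theorem, in the following form.

\begin{theorem}\label{main}
Assume \eqref{boundary} and \eqref{variance}. Under $\P$, and hence under
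$\P^*$,
\[
\lim_{n\to\infty}n^{1/2}W_n=\kappa D_\infty\quad\text{in probability},
\qquad\text{where }\kappa:=\Bigl(\frac{2}{\pi\sigma^2}\Bigr)^{1/2}.
\]
If \eqref{llogl} also holds, the limit is $\P^*$-a.s.\ positive.
\end{theorem}

The last sentence is part of Theorem~\ref{thA}, and is quoted in \cite{AS14}
as well. We make no other use of Theorem~\ref{thA}; even the existence of
$D_\infty$ comes out of the proof. In particular, the proof of convergence
never sees \eqref{llogl}. The gain is one of method, since $D_\infty=0$ when
\eqref{llogl} fails (Chen \cite{C15}).

The proof in \cite{AS14} is a second moment computation under a spinal change
of measure. The simplest earlier proof known to us is due to Boutaud and
Maillard \cite{BM19}. They condition on a fixed generation and estimate a
conditional Laplace transform, as Maillard and Zeitouni
\cite[Theorem~B.1]{MZ16} had done for branching Brownian motion. This reduces
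the theorem to a truncated first moment bound, whose proof is the main work
in \cite{BM19}. It requires the spinal decomposition, the meander limit
theorem, a transfer lemma for the walk conditioned to stay positive, a formula
for the potential kernel of the killed walk, a Tauberian lemma, and
\eqref{llogl}. For Gaussian multiplicative chaos, Lacoin \cite{L22} links the
analogues of $W_n$ and $D_n$ by a conditional expectation, and concludes with
$L^2$ estimates.

From these works we keep the conditioning on a fixed generation and the
Laplace transform. We also keep the barrier of Harris \cite{H99}, Kyprianou
\cite{K04} and Biggins and Kyprianou \cite{BK04}: killing particles at level
$-\alpha$ turns $W_n$ into a process $\Wa_n$, and $D_n$ into a nonnegative
martingale $\Da_n$. What is new is the way concentration is obtained. A
particle at height at least $\delta n^{1/2}$ above the barrier satisfies
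\[
\text{its contribution to }n^{1/2}\Wa_n\ \le\
\delta^{-1}\times\text{its contribution to }\Da_n,
\]
and the other particles are negligible in $L^1$ for small $\delta$. Given the
first $k$ generations, both sides add up to sums of independent variables,
one for each particle of generation $k$. For large $k$, the larger sum is
close to its conditional mean, simply because a nonnegative martingale
converges. Lemma~\ref{comparison}, which takes a few lines to prove, shows
that the smaller sum inherits this property. This replaces the truncated first
moment bound of \cite{BM19}, and all the tools just listed.

The paper is arranged in the following way.
\begin{itemize}
\item Section~\ref{s:walk} contains what we need about random walks.
\item Section~\ref{s:trunc} defines $\Wa_n$ and $\Da_n$.
\item Section~\ref{s:conv}, the core of the paper, proves that
$n^{1/2}\Wa_n$ converges.
\item Section~\ref{s:proof} removes the barrier.
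\item Section~\ref{s:fact} proves, for completeness, the classical persistence
estimate stated as Fact~\ref{persistence}. A reader who accepts that
estimate may skip it.
\item Section~\ref{s:questions} closes with a question.
\end{itemize}

Conditions \eqref{boundary} and \eqref{variance} are in force from now on. We
write $x_i$ for the ancestor of $x$ in generation $i$, and $y\ge x$ if $y$ is
$x$ or one of its descendants. The first $n$ generations generate the
sigma-algebra $\F_n$. Finally, $\E[\xi;A]$ means $\E[\xi\one_A]$.

\section{One-dimensional random walks}\label{s:walk}

\subsection{The many-to-one formula}

Under $\P_u$, let $(S_n)$ be a random walk with $S_0=u$, whose steps have the
law $B\mapsto\E[\sum_{|x|=1}\ee^{-V(x)}\one_{\{V(x)\in B\}}]$. The steps are
centered, with variance $\sigma^2$. Induction on $n$ gives the usual
many-to-one formula: for measurable $g\ge0$,
\begin{equation}\label{mto}
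\E\Bigl[\sum_{|x|=n}\ee^{-V(x)}g\bigl(u+V(x_0),\ldots,u+V(x_n)\bigr)\Bigr]
=\E_u[g(S_0,\ldots,S_n)].
\end{equation}

\subsection{The walk killed at the origin}

Let $\tau:=\inf\{n\ge0:S_n\le0\}$, which is almost surely finite, and put
\[
h(u):=u-\E_u[S_\tau]\ \ge u,\qquad u>0.
\]
The next lemma is standard.

\begin{lemma}\label{harmonic}
The function $h$ is finite and nondecreasing, and $h(u)/u\to1$ as
$u\to\infty$. Moreover, $\E_u[h(S_n);\tau>n]=h(u)$ for all $u>0$ and $n\ge0$.
\end{lemma}

\begin{proof}
Let $0>H_1>H_2>\cdots$ be the strict descending ladder heights of
$(S_n-S_0)$. For a centered walk with finite variance, $\mu:=\E|H_1|$ is
finite \cite[Theorem~XVIII.5.1]{F71}. Under $\P_u$ we have
$S_\tau=u+H_{N(u)}$, where $N(u):=\min\{j:|H_j|\ge u\}$. Wald's identity gives
$h(u)=\mu\,\E[N(u)]$, so the first sentence follows from the elementary renewal
theorem. By the Markov property and optional stopping,
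\[
\E_u[h(S_n);\tau>n]=\E_u[S_n-S_\tau;\tau>n]
=\E_u[S_{\tau\wedge n}]-\E_u[S_\tau]=h(u).\qedhere
\]
\end{proof}

\begin{fact}[Kozlov \cite{K76}; in this form, {\cite[Theorem~2]{DSW18}}]
\label{persistence}
For every $u>0$,
\[
\lim_{n\to\infty}n^{1/2}\P_u(\tau>n)=\kappa h(u).
\]
\end{fact}

No uniformity in $u$ will be needed. Our only other estimate says that a
surviving walk is rarely close to the origin.

\begin{lemma}\label{smallball}
For every $u>0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\,
n^{1/2}\P_u(\tau>n,\ S_n\le\delta n^{1/2})=0.
\]
\end{lemma}

\begin{proof}
By the Markov property at time $m:=\lfloor n/2\rfloor$, the probability is at
most
\[
\P_u(\tau>m)\,\sup_{v\in\mathbb R}\P_v(0<S_{n-m}\le\delta n^{1/2}).
\]
The first factor is $O(n^{-1/2})$. In the central limit theorem the
distribution functions converge uniformly, so the upper limit of the second
factor is at most $\delta/\sigma$.
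\end{proof}

\section{Truncated processes}\label{s:trunc}

Fix $\alpha>0$. Give each particle $x$ the two weights
\[
w(x):=\ee^{-V(x)}\one_{\{V(x_i)>-\alpha\text{ for all }i\le|x|\}},\qquad
d(x):=h(V(x)+\alpha)\,w(x).
\]
Here and below, a product containing the factor $w(x)=0$ is read as $0$. Set
\[
\Wa_n:=\sum_{|x|=n}w(x),\qquad \Da_n:=\sum_{|x|=n}d(x).
\]
By the branching property and \eqref{mto}, if $|x|=k\le n$ and $f\ge0$ is
measurable, then
\begin{equation}\label{branching}
\E\Bigl[\sum_{|y|=n,\ y\ge x}w(y)f(V(y)+\alpha)\Bigm|\F_k\Bigr]
=w(x)\,\E_{V(x)+\alpha}[f(S_{n-k});\tau>n-k].
\end{equation}

For $f=h$, the right-hand side equals $d(x)$ by Lemma~\ref{harmonic}. Thus
$(\Da_n)$ is a nonnegative martingale, and it has a finite almost sure limit
$\Da_\infty$. Taking $f=1$ shows that $(\Wa_n)$ is a nonnegative
supermartingale, with mean $\P_\alpha(\tau>n)\to0$. Hence $\Wa_n\to0$ almost
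surely. Since $h$ grows linearly, it follows that
\begin{equation}\label{squares}
\sum_{|x|=k}d(x)^2\le\Bigl(\sup_{v>0}h(v)^2\ee^{\alpha-v}\Bigr)\Wa_k
\longrightarrow0\quad\text{a.s.},\qquad k\to\infty.
\end{equation}

\section{Convergence in probability of $n^{1/2}\Wa_n$}\label{s:conv}

This section establishes the theorem for the truncated processes.

\begin{proposition}\label{truncated}
For every $\alpha>0$, $n^{1/2}\Wa_n\to\kappa\Da_\infty$ in probability.
\end{proposition}

We begin with the conditional mean.

\begin{lemma}\label{mean}
For fixed $k$, $\E[n^{1/2}\Wa_n\,|\,\F_k]\to\kappa\Da_k$ in $L^1$ as
$n\to\infty$.
\end{lemma}

\begin{proof}
Let $q_n(v):=n^{1/2}\P_v(\tau>n-k)$. By \eqref{branching}, the conditional mean
is $\sum_{|x|=k}w(x)q_n(V(x)+\alpha)$. By \eqref{mto}, its $L^1$ distance to
$\kappa\Da_k$ is at most
\begin{equation}\label{scheffe}
\E_\alpha\bigl[\,|q_n(S_k)-\kappa h(S_k)|;\ \tau>k\bigr].
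\end{equation}
Fact~\ref{persistence} gives $q_n\to\kappa h$ pointwise, and also
\[
\E_\alpha[q_n(S_k);\tau>k]=n^{1/2}\P_\alpha(\tau>n)\longrightarrow
\kappa h(\alpha)=\E_\alpha[\kappa h(S_k);\tau>k].
\]
So \eqref{scheffe} tends to $0$ by Scheff\'e's lemma.
\end{proof}

To control deviations from the conditional mean we use the function
\[
\phi(t):=\ee^{-t}-1+t,\qquad t\in\mathbb R.
\]
It is nonnegative, it increases on $[0,\infty)$, and
$\phi(t)\ge\phi(\varepsilon)>0$ whenever $|t|\ge\varepsilon>0$. The following
inequality is the key to the proof.

\begin{lemma}\label{comparison}
Let $(Y_i,Z_i)$ be countably many independent pairs of random variables, with
$0\le Y_i\le Z_i$ and $\sum_i\E Z_i<\infty$. Let $Y:=\sum_iY_i$ and
$Z:=\sum_iZ_i$. Then
\[
\E\bigl[\ee^{\E Y-Y}\bigr]\le
\exp\Bigl(\frac12\sum_i(\E Z_i)^2\Bigr)\,\E\bigl[\ee^{\E Z-Z}\bigr].
\]
\end{lemma}

\begin{proof}
Both sides are products over $i$, so it is enough to treat a single pair
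$0\le Y\le Z$. Let $\ell:=-\log\E[\ee^{-Z}]$; by Jensen's inequality,
$0\le\ell\le\E Z$. Using in turn $\log s\le s-1$, the monotonicity of $\phi$,
and $\ee^{-\ell}-1\le-\ell+\ell^2/2$, we get
\[
\log\E[\ee^{\E Y-Y}]\le\E\phi(Y)\le\E\phi(Z)=\E Z+\ee^{-\ell}-1
\le(\E Z-\ell)+\tfrac12(\E Z)^2.
\]
Finally, $\E Z-\ell=\log\E[\ee^{\E Z-Z}]$.
\end{proof}

\begin{lemma}\label{concentration}
Let $f_n$ be measurable functions on $(0,\infty)$ with $0\le f_n\le h$, and let
$Y_n:=\sum_{|y|=n}w(y)f_n(V(y)+\alpha)$. For every $\varepsilon>0$,
\[
\lim_{k\to\infty}\,\sup_{n\ge k}\,
\P\bigl(|Y_n-\E[Y_n\,|\,\F_k]|>\varepsilon\bigr)=0.
\]
\end{lemma}

\begin{proof}
Let $n\ge k$ and $\Delta:=Y_n-\E[Y_n\,|\,\F_k]$. In both $Y_n$ and $\Da_n$,
group the terms according to their ancestor $x$ in generation $k$. Given
$\F_k$, the resulting pairs of partial sums are independent. In each pair the
first sum is at most the second, and the second has conditional mean $d(x)$.
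Since $\E[\Delta\,|\,\F_k]=0$, Lemma~\ref{comparison} applied conditionally on
$\F_k$ gives
\[
1+\E[\phi(\Delta)\,|\,\F_k]=\E[\ee^{-\Delta}\,|\,\F_k]\le
\exp\Bigl(\frac12\sum_{|x|=k}d(x)^2+\Da_k\Bigr)\,
\E\bigl[\ee^{-\Da_n}\bigm|\F_k\bigr].
\]
By Jensen's inequality, $(\ee^{-\Da_n})$ is a bounded submartingale. The last
factor therefore increases with $n$ to $\E[\ee^{-\Da_\infty}\,|\,\F_k]$, and
\[
\E[\phi(\Delta)\,|\,\F_k]\le\eta_k:=
\exp\Bigl(\frac12\sum_{|x|=k}d(x)^2+\Da_k\Bigr)\,
\E\bigl[\ee^{-\Da_\infty}\bigm|\F_k\bigr]-1.
\]
The variable $\eta_k$ does not depend on $n$. As $k\to\infty$, its exponential
factor tends a.s.\ to $\ee^{\Da_\infty}$ by \eqref{squares}, and the
conditional expectation tends a.s.\ to $\ee^{-\Da_\infty}$ by L\'evy's
martingale convergence theorem. Thus $\eta_k\to0$ a.s. By the conditional
Markov inequality and bounded convergence,
\[
\sup_{n\ge k}\P(|\Delta|>\varepsilon)\le
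\E\Bigl[\min\Bigl\{1,\frac{\eta_k}{\phi(\varepsilon)}\Bigr\}\Bigr]
\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{truncated}]
For $\delta>0$, let $f_n(v):=\delta n^{1/2}\one_{\{v>\delta n^{1/2}\}}$. Then
$f_n(v)\le v\le h(v)$. With $Y_n$ as in Lemma~\ref{concentration}, we have
$n^{1/2}\Wa_n=\delta^{-1}Y_n+R_n$, where
\[
R_n:=n^{1/2}\sum_{|y|=n}w(y)\one_{\{V(y)+\alpha\le\delta n^{1/2}\}},\qquad
\E R_n=n^{1/2}\P_\alpha(\tau>n,\ S_n\le\delta n^{1/2}).
\]
For $k\le n$,
\begin{align*}
|n^{1/2}\Wa_n-\kappa\Da_\infty|\le{}&
\bigl|R_n-\E[R_n\,|\,\F_k]\bigr|
+\delta^{-1}\bigl|Y_n-\E[Y_n\,|\,\F_k]\bigr|\\
&+\kappa\bigl|\Da_k-\Da_\infty\bigr|
+\bigl|\E[n^{1/2}\Wa_n\,|\,\F_k]-\kappa\Da_k\bigr|.
\end{align*}
Fix $\varepsilon>0$. By Lemma~\ref{smallball}, we can choose $\delta$ such that
$2\E R_n\le\varepsilon^2$ for all large $n$. The first term then exceeds
$\varepsilon$ with probability at most $\varepsilon$. Next, by
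Lemma~\ref{concentration} and the convergence of $\Da_k$, we can choose $k$
such that the same is true of the second and third terms, for all $n\ge k$.
For this $k$, the fourth term tends to $0$ in $L^1$ by Lemma~\ref{mean}.
Therefore
\[
\limsup_{n\to\infty}\P\bigl(|n^{1/2}\Wa_n-\kappa\Da_\infty|>4\varepsilon\bigr)
\le3\varepsilon.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Let $\Omega_\alpha$ be the event that $V(x)>-\alpha$ for every particle $x$.
Outside $\Omega_\alpha$, some $W_n$ is at least $\ee^\alpha$. The maximal
inequality for the nonnegative martingale $(W_n)$ thus gives
$\P(\Omega_\alpha^c)\le\ee^{-\alpha}$.

On $\Omega_\alpha$ we have $W_n=\Wa_n$ for all $n$. By Lemma~\ref{harmonic},
for each $\varepsilon>0$ there is a constant $C$ such that
$|h(v)-(v-\alpha)|\le\varepsilon h(v)+C$ for all $v>0$. Hence, on
$\Omega_\alpha$,
\[
|\Da_n-D_n|\le\varepsilon\Da_n+C\,\Wa_n.
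\]
Letting $n\to\infty$ and then $\varepsilon\to0$, we see that
$D_n\to\Da_\infty$ a.s.\ on $\Omega_\alpha$. As $\alpha$ is arbitrary,
$D_\infty$ exists a.s., and it equals $\Da_\infty$ a.s.\ on $\Omega_\alpha$.
Proposition~\ref{truncated} now yields, for every $\varepsilon>0$,
\[
\limsup_{n\to\infty}\P\bigl(|n^{1/2}W_n-\kappa D_\infty|>\varepsilon\bigr)
\le\ee^{-\alpha}.
\]
Letting $\alpha\to\infty$ proves convergence under $\P$. Convergence under
$\P^*$ follows, because survival has positive probability. Under
\eqref{llogl}, the limit is $\P^*$-a.s.\ positive by Theorem~\ref{thA}. \qed

\section{Proof of Fact \ref{persistence}}\label{s:fact}

We derive the estimate, with its constant, from optional stopping of Wald's
exponential martingale at an imaginary parameter. Fix $u>0$. By
Lemma~\ref{harmonic},
\begin{equation}\label{mass}
\E_u[S_n;\tau>n]\le h(u).
\end{equation}

\emph{First step: the order of magnitude.} This argument is well known.
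Harris's inequality \cite{H60} states that nonnegative nondecreasing functions
of independent real random variables are nonnegatively correlated. Both $S_n^+$
and $\one_{\{\tau>n\}}$ are such functions of the steps, so \eqref{mass} gives
$\E_u[S_n^+]\,\P_u(\tau>n)\le h(u)$. By the central limit theorem,
$\liminf_nn^{-1/2}\E_u[S_n^+]>0$. Hence
\begin{equation}\label{order}
\P_u(\tau>n)=O(n^{-1/2}),\qquad \E_u[\tau\wedge n]=O(n^{1/2}).
\end{equation}
The first bound is all that the proof of Lemma~\ref{smallball} needs, so we may
use that lemma below.

\emph{Second step: the sine transform.} Fix $t>0$, and let
$a:=\sigma^2t^2/2$ and $s:=tn^{-1/2}$. For large $n$, we can write
$\E_0[\ee^{\ii sS_1}]=\ee^{-(a+z_n)/n}$ with complex numbers $z_n\to0$.
Stopping the martingale $(\ee^{\ii sS_j+(a+z_n)j/n})_{j\le n}$ at
$T:=\tau\wedge n$ gives
\[
\ee^{\ii su}=\E_u\bigl[\ee^{\ii sS_T}\ee^{(a+z_n)T/n}\bigr].
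\]
When $|z_n|\le1$, deleting $z_n$ changes the right-hand side by at most
$2\ee^a|z_n|\E_u[T]/n$, which is $o(n^{-1/2})$ by \eqref{order}. Take imaginary
parts and divide by $s$:
\[
u=\ee^a\,\E_u\Bigl[\frac{\sin(sS_n)}{s};\tau>n\Bigr]
+\E_u\Bigl[\frac{\sin(sS_\tau)}{s}\,\ee^{a\tau/n};\tau\le n\Bigr]+o(1).
\]
The last integrand is bounded by the integrable variable $\ee^a|S_\tau|$, so
the last expectation tends to $\E_u[S_\tau]=u-h(u)$. Therefore
\begin{equation}\label{sine}
g_n(t):=n^{1/2}\,\E_u\Bigl[\frac{\sin(tS_n/n^{1/2})}{t};\tau>n\Bigr]
\longrightarrow h(u)\,\ee^{-\sigma^2t^2/2}.
\end{equation}
Moreover, $|g_n(t)|\le h(u)$ by \eqref{mass}.

\emph{Third step: inversion.} For $\delta>0$ and $v>0$, let
\[
\psi_\delta(v):=\frac2\pi\int_0^\infty\frac{\sin(tv)}{t}\,
\ee^{-\delta^2t}\dd t=\frac2\pi\arctan\frac{v}{\delta^2}.
\]
By Fubini's theorem, \eqref{sine} and dominated convergence,
\[
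\lim_{n\to\infty}n^{1/2}\,\E_u\bigl[\psi_\delta(S_n/n^{1/2});\tau>n\bigr]
=\frac{2h(u)}{\pi}\int_0^\infty\ee^{-\sigma^2t^2/2-\delta^2t}\dd t,
\]
and the right-hand side tends to $\kappa h(u)$ as $\delta\to0$. On the other
hand, $0\le1-\psi_\delta(v)\le\one_{\{v\le\delta\}}+\delta$. Replacing
$\psi_\delta$ by $1$ on the left thus causes an error of at most
\[
n^{1/2}\P_u(\tau>n,\ S_n\le\delta n^{1/2})+\delta\,n^{1/2}\P_u(\tau>n).
\]
By Lemma~\ref{smallball} and \eqref{order}, this vanishes as $n\to\infty$ and
then $\delta\to0$. \qed

\section{A question}\label{s:questions}

A second theorem of A\"id\'ekon and Shi \cite[Theorem~1.2]{AS14}, which we have
not reproved, shows that the convergence in Theorem~\ref{main} is not almost
sure: under \eqref{boundary}--\eqref{llogl},
$\limsup_nn^{1/2}W_n=\infty$, $\P^*$-a.s. They deduce it from the occasional
presence of particles near height $\frac12\log n$. These belong to the
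remainder $R_n$, which our argument controls only in mean.

\begin{question}
Can this almost sure statement also be derived from the positivity of
$D_\infty$ alone, without a second moment estimate?
\end{question}

\end{document}
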